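\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\S}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\bd}{\partial_a\mathscr{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{Span}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Matrix completion discriminants and algebraic boundaries]
{When Is the Matrix Completion Discriminant\\ an Algebraic Boundary?}
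\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sekiguchi and Tanigawa asked for a characterization of the graphs whose matrix completion discriminant equals the algebraic boundary of the positive semidefinite completion cone.
We prove that deciding this equality is coNP-hard and that it fails for almost all graphs.
Both results follow from a combinatorial description, valid for every graph, of the components that arise from stresses of rank two and lie outside the algebraic boundary.
For graphs whose complement has no two adjacent vertices of degree at least three, we characterize the equality completely, show that the discriminant is a hypersurface, and prove that the decision problem is coNP-complete.
\end{abstract}

\maketitle

\section{Introduction}

A partially specified symmetric matrix can be exceptional in two ways.
Over the reals, it may lie on the boundary of the cone of partial matrices that have a positive semidefinite (PSD) completion.
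Over the complex numbers, its affine space of completions may be tangent to a rank stratum.
For the partial matrix
\[
\begin{pmatrix} a_{11}&?\\ ?&a_{22}\end{pmatrix},
\]
both conditions lead to the equation $a_{11}a_{22}=0$.
This paper is about when the two conditions give the same variety.

Suppose that the diagonal entries and the entries on the edges of a graph $G$ are specified.
The Zariski closure of the first locus is the \emph{algebraic boundary} $\bd(G)$ of the PSD completion cone, studied by Sturmfels and Uhler~\cite{SU} and by Laurent, Mascarin, and Telen~\cite{LMT}.
The Zariski closure of the second is the \emph{matrix completion discriminant} $\cD(G)$, or \emph{MC discriminant}, of Sekiguchi and Tanigawa~\cite{ST}.
One always has $\bd(G)\subseteq\cD(G)$, and we call $G$ \emph{exact} if
\[
\cD(G)=\bd(G).
\]
Sekiguchi and Tanigawa proved that cycle-completable graphs are exact, by computing $\cD(G)$ and comparing it with the formula for $\bd(G)$ in~\cite{LMT}.
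They also showed that the wheel $W_5$ is exact and that $K_{3,3}$ is not.
They asked whether the coincidence has a general explanation, and posed the characterization of exact graphs as an open problem~\cite[Section~3]{ST}.

Our main result is that recognizing exact graphs is coNP-hard.
Hence, unless $\mathrm{NP}=\mathrm{coNP}$, exactness has no certificate that can be checked in polynomial time.
This rules out an analogue of the theorem of Johnson and McKee~\cite{JM}, which builds all cycle-completable graphs from recognizable pieces by clique-sums.
We also show that exactness is not inherited by induced subgraphs and that almost no graph is exact.

The hardness is derived from a positive result.
We introduce a combinatorial structure in the complement of $G$, called a \emph{balanced odd triple}.
For every graph, each such triple gives a hypersurface in $\cD(G)$ that is not part of $\bd(G)$, and every other discrepancy between the two varieties comes from stresses of rank at least three.
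If the complement has no two adjacent vertices of degree at least three, then stresses of higher rank cause no discrepancy, and $G$ is exact if and only if there is no balanced odd triple.
This class contains the complement of the subdivision of every graph, so it reaches far beyond cycle-completable graphs.
The precise statements are in Subsection~\ref{subsec:main}.
We do not characterize exactness by obstructions for all graphs; see Remark~\ref{rem:open}.

The main difficulty is to prove that a graph is exact without knowing the equation of either variety.
An odd cycle in the complement produces stresses that are not in the Zariski closure of the PSD stresses of the same rank.
Nevertheless, the partial matrices carrying these stresses often lie in $\bd(G)$, because they have other completions.
We find such completions by moving a PSD completion together with an \emph{indefinite} real stress until it reaches the boundary of a face.

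We view stresses as orthogonal representations in the sense of Lov\'asz~\cite{Lovasz}, as is customary for sparse PSD matrices~\cite{AHMR}.
The varieties of these representations were studied by Lov\'asz, Saks, and Schrijver~\cite{LSS} and by Conca and Welker~\cite{CW}.
Their components in dimension two were determined by Herzog, Macchia, Saeedi Madani, and Welker~\cite{HMSW} and by Kahle, Sarmiento, and Windisch~\cite{KSW}, and odd triples are a way of indexing the non-bipartite ones.
What is new here is the determination of their contribution to $\cD(G)$.
The relation between algebraic boundaries and dual varieties is developed by Sinn~\cite{Sinn}.
The simplest balanced odd triple gives the $K_{3,3}$ example of~\cite{ST}, which goes back to the stresses of Bolker and Roth~\cite{BR}.

The paper is organized as follows.
Section~\ref{sec:pre} fixes notation and states the results.
Section~\ref{sec:real} contains three lemmas on real stresses.
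Section~\ref{sec:two} treats stresses of rank two, and Section~\ref{sec:higher} treats higher rank.
Section~\ref{sec:hard} proves the hardness theorem, and Section~\ref{sec:random} deals with random graphs.

\section{Preliminaries and main results}
\label{sec:pre}

\subsection{Basic notions}

Throughout, $G=(V,E)$ is a finite simple graph and $H$ is its complement.
Let $\S^V$ be the space of complex symmetric matrices indexed by $V$, let $A_G=\C^{V\cup E}$, and let $p:\S^V\to A_G$ be the coordinate projection.
A matrix $X$ is a \emph{completion} of $p(X)$.
Let $\S_G$ be the space of matrices in $\S^V$ that vanish on the edges of $H$.
We identify $\S_G$ with the dual of $A_G$ by $\langle p(X),Z\rangle=\tr(XZ)$.
In particular, gradients of functions on $A_G$ are matrices in $\S_G$.

A \emph{stress} of $X$ is a matrix $Z\in\S_G$ with $XZ=O$.
By~\cite[Proposition~2.1]{ST},
\[
\cD(G)=\overline{\{p(X): X\text{ has a nonzero stress}\}}^{\mathrm{Zar}}.
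\]
This is a proper subvariety of $A_G$, since it is the closure of the set of critical values of $p$ on finitely many rank strata.
We write $\cD^{\ge3}(G)$ for the Zariski closure of the set of $p(X)$ such that $X$ has a stress of rank at least three.

The \emph{PSD completion cone} $\sC(G)=\{p(X):X\succeq0\}$ is a closed convex cone with nonempty interior in $A_G(\R)$.
Here and below, $X\succeq0$ means that $X$ is real and PSD.
The boundary $\partial\sC(G)$ consists of the points $p(X)$ such that $X\succeq0$ has a nonzero PSD stress~\cite[Subsection~3.1]{ST}.
Its Zariski closure $\bd(G)$ has pure codimension one; see~\cite{Sinn} or~\cite[Proposition~4.7]{LMT}.

For a subspace $N\subseteq\C^V$, let
\[
\cL(N)=\{p(X):XN=0\}.
\]
Write $x\odot y=xy^T+yx^T$.
The matrices that annihilate $N$ form the orthogonal complement of the span $N\odot\C^V$ of all $x\odot y$ with $x\in N$.
Therefore
\begin{equation}\label{eq:perp}
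\cL(N)^\perp=\S_G\cap(N\odot\C^V).
\end{equation}
If $N$ has a real basis, we also put $\sC(N)=\{p(X):X\succeq0,\ XN=0\}$.
This convex cone spans the real points of $\cL(N)$.
Its relative interior consists of the points $p(X)$ with $X\succeq0$ and $\ker X=N$.

\subsection{Stresses and orthogonal representations}

For $s\ge1$, let
\[
\cO_s(H)=\{W=(w_i)_{i\in V}\in\C^{s\times V}: w_i^Tw_j=0\text{ for all }ij\in E(H)\}.
\]
The \emph{support} of $W$ is $\{i:w_i\ne0\}$.
A matrix $Z\in\S_G$ of rank $s$ can be written as $W^TW$ with $W\in\cO_s(H)$ of rank $s$.
It is a stress of $X$ if and only if $X$ annihilates the row space of $W$.

For $s=2$, a complex change of coordinates turns the bilinear form into $x_iy_j+x_jy_i$.
In these coordinates, a point of $\cO_2(H)$ is a pair $x,y\in\C^V$ with $x\odot y\in\S_G$.
Two nonzero vectors $(x_i,y_i)$ and $(x_j,y_j)$ are orthogonal exactly when their \emph{slopes} $y_i/x_i$ and $y_j/x_j$ are opposite, where $-\infty=\infty$.
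Thus the slope alternates in sign along the edges of $H$ in the support.
On a non-bipartite component of the support it is constant and equal to $0$ or $\infty$.

\subsection{Odd triples}

For $P\subseteq V$, let $c(P)$ be the number of components of $H[P]$.

\begin{defn}\label{def:triple}
An \emph{odd triple} of $H$ is a triple $\tau=(S,T,P)$ of pairwise disjoint subsets of $V$, with $T\ne\varnothing$ and $|S|\le|T|$, satisfying the following conditions.
\begin{enumerate}[(i)]
\item No edge of $H$ joins two different sets among $S,T,P$.
\item $H[P]$ is bipartite, and no component of $H[S]$ or $H[T]$ is bipartite.
\item Every vertex outside $S\cup T\cup P$ has $H$-neighbors in at least two different classes.
Here the \emph{classes} are $S$, $T$, and the two color classes of each component of $H[P]$.
\end{enumerate}
The \emph{excess} of $\tau$ is
\[
\delta(\tau)=|T|-|S|-|P|+c(P),
\]
and $\tau$ is \emph{balanced} if $\delta(\tau)\le0$.
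\end{defn}

For each component $\kappa$ of $H[P]$, let $\sigma_\kappa$ be a diagonal matrix with entries $1$ and $-1$ on the two color classes of $\kappa$, and $0$ elsewhere.
A \emph{parameter} for $\tau$ is a point
\[
(x,\theta,\eta)\in(\C^*)^{S\cup P}\times\C^{c(P)}\times\C^T.
\]
Extending $x$ and $\eta$ by zero, we associate with it the vector
\begin{equation}\label{eq:param}
y=\eta+\sum_\kappa\theta_\kappa\sigma_\kappa x.
\end{equation}
Then $x\odot y\in\S_G$.
The parameter is \emph{general} if all $\eta_j$ are nonzero and the $2c(P)$ numbers $\pm\theta_\kappa$ are distinct.
In that case different classes have different slopes.

If $S\cup P\neq\varnothing$, define $Y_\tau\subseteq\cD(G)$ to be the Zariski closure of the union of the spaces $\cL(\Span\{x,y\})$ over all general parameters.
It is irreducible, because the pairs of a general parameter and a matrix $X$ with $Xx=Xy=0$ form a vector bundle over an irreducible base.
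If $S\cup P=\varnothing$, put $Y_\tau=\varnothing$.

\subsection{Main results}
\label{subsec:main}

The first theorem holds for all graphs.

\begin{thm}\label{thm:rank2}
Let $G$ be a graph with complement $H$.
For every balanced odd triple $\tau$ of $H$, the variety $Y_\tau$ is an irreducible hypersurface not contained in $\bd(G)$.
Moreover,
\[
\cD(G)=\bd(G)\ \cup\ \cD^{\ge3}(G)\ \cup\bigcup_{\tau\text{ balanced}}Y_\tau .
\]
\end{thm}

We call $G$ \emph{co-subdivided} if no two vertices of degree at least three in $H$ are adjacent in $H$.

\begin{thm}\label{thm:char}
If $G$ is co-subdivided, then
\[
\cD(G)=\bd(G)\ \cup\bigcup_{\tau\text{ balanced}}Y_\tau .
\]
In particular, $\cD(G)$ is a hypersurface, and $G$ is exact if and only if $H$ has no balanced odd triple.
\end{thm}

\begin{thm}\label{thm:hard}
Deciding whether a graph is exact is coNP-hard.
For co-subdivided graphs the problem is coNP-complete, even if the complement can be made bipartite by deleting one edge.
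\end{thm}

The last condition is sharp, since by Theorem~\ref{thm:char} a co-subdivided graph with bipartite complement is exact.

\begin{thm}\label{thm:random}
Let $G$ be a uniformly random graph on $n$ labeled vertices.
With probability tending to one, $\cD(G)$ has at least $2^{(3/4-o(1))(\log_2n)^2}$ irreducible components that are not contained in $\bd(G)$.
In particular, almost no graph is exact.
\end{thm}

\subsection{Small examples}
\label{subsec:examples}

Suppose that $\tau=(S,T,\varnothing)$ is an odd triple with $|S|=|T|$.
The equation $Xy=0$ forces the fully specified submatrix $a[S,T]$ of $a=p(X)$ to be singular.
Since $Y_\tau$ is a hypersurface and the determinant is irreducible,
\begin{equation}\label{eq:det}
Y_\tau=\{a\in A_G:\det a[S,T]=0\}.
\end{equation}
When $H$ is a disjoint union of two triangles, this is the component of $\cD(K_{3,3})$ found in~\cite[Proposition~3.3]{ST}.

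Next let $H$ be the disjoint union of a triangle and $k$ edges, so that $G=K_{3,2,\dots,2}$.
By condition~(iii), a vertex of degree at most one belongs to $S\cup T\cup P$.
Hence there is only one odd triple, and its excess is $3-k$.
So $K_{3,2,2}$ is exact and $K_{3,2,2,2}$ is not.

Now take $k=3$ and attach a pendant vertex to the triangle.
The only odd triple of the new complement has excess $1$.
We obtain an exact graph that contains $K_{3,2,2,2}$ as an induced subgraph.
Thus exactness cannot be characterized by forbidden induced subgraphs, subgraphs, or minors.

\section{Real stresses and the algebraic boundary}
\label{sec:real}

The first lemma gives a general reason for a degenerate partial matrix to lie on the algebraic boundary.

\begin{lemma}\label{lem:real}
Let $W\in\cO_s(H)$ have rank $s\geq1$ and row space $N$.
If $W$ lies in the Zariski closure of the real points of $\cO_s(H)$, then $\cL(N)\subseteq\bd(G)$.
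\end{lemma}

\begin{proof}
Fix an $s\times s$ minor that does not vanish at $W$.
For $W'$ with this minor nonzero, Cramer's rule gives a matrix $K(W')$ whose columns are a basis of $\ker W'$ and whose entries are real rational functions of $W'$.
Let $f$ be a polynomial vanishing on $\partial\sC(G)$.
If $W'\in\cO_s(H)$ is real and $M\succeq0$, then $K(W')MK(W')^T$ is PSD and has the PSD stress $W'^TW'$.
Hence
\[
f\bigl(p(K(W')MK(W')^T)\bigr)=0.
\]
By Zariski density, this holds for all complex symmetric $M$ and then for $W'=W$.
Every $X$ with $XN=0$ has the form $K(W)MK(W)^T$.
\end{proof}

The variety $\cO_1(H)$ is a union of coordinate subspaces.
So Lemma~\ref{lem:real} shows that $p(X)\in\bd(G)$ whenever $X$ has a stress of rank one.

The second lemma recognizes hypersurfaces that are not in the algebraic boundary.
It abstracts the argument used for $K_{3,3}$ in~\cite{ST}.

\begin{lemma}\label{lem:diag}
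Let $f$ be an irreducible polynomial whose zero set is contained in $\bd(G)$.
If $f$ does not involve $a_{jj}$, then it does not involve $a_{ij}$ for any edge $ij$ of $G$.
\end{lemma}

\begin{proof}
The zero set of $f$ is a component of $\bd(G)$.
Consider the points $a\in\partial\sC(G)$ that lie on this component and on no other, and that satisfy $\nabla f(a)\ne0$.
They are Zariski dense in the component, so we may take $f$ to be real.

A suitable small neighborhood of such a point $a$ is divided by $\{f=0\}$ into two connected open sides, neither of which meets $\partial\sC(G)$.
Since $a$ is a limit of interior points, one side lies in $\sC(G)$.
A nonzero functional $Z\in\S_G$ supporting $\sC(G)$ at $a$ is therefore proportional to $\nabla f(a)$.
We have $Z\succeq0$ and $Z_{jj}=0$, so $Z_{ij}=0$.
Thus $f$ divides $\partial f/\partial a_{ij}$, and this derivative is zero.
\end{proof}

The third lemma raises the rank of a real stress of arbitrary signature.

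\begin{lemma}\label{lem:raise}
Let $Z_0\in\S_G$ be a real matrix of rank two with column space $N$.
Every point of $\sC(N)$ that is not in the relative interior of $\sC(N)$ belongs to $\cD^{\ge3}(G)$.
\end{lemma}

\begin{proof}
We work over $\R$ and write matrices in block form in an orthonormal basis adapted to $N\oplus N^\perp$.
Let $a$ be a point as in the statement; its existence implies $N^\perp\ne0$.
By~\eqref{eq:perp}, $\cL(N)^\perp=\{D\in\S_G:D_{22}=O\}$.
Choose a complement $L$ of this space in $\S_G$ with $I\in L$.
A matrix $D\in L$ is nonnegative on $\sC(N)$ if and only if $D_{22}\succeq0$.
Hence there is $D^0\in L$ with $D^0_{22}\succeq0$, $D^0_{22}\ne O$, and $\langle a,D^0\rangle=0$.

For $Z$ near $Z_0$, put
\[
R(Z)=\begin{pmatrix}-Z_{11}^{-1}Z_{12}\\ I\end{pmatrix},
\qquad
\Phi(Z)=Z_{22}-Z_{21}Z_{11}^{-1}Z_{12}.
\]
Then $ZR(Z)=\binom{O}{\Phi(Z)}$, and the derivative of $\Phi$ at $Z$ is $D\mapsto R(Z)^TDR(Z)$.
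For small $\epsilon>0$, let $D^\epsilon$ be a minimizer of
\[
\langle a,D\rangle+\tfrac12\|D-D^0\|^2
\quad\text{subject to}\quad
D\in L,\quad \|D-D^0\|\le1,\quad \epsilon^{-1}\Phi(Z_0+\epsilon D)\succeq0,
\]
where the norm is the Frobenius norm.

We have $\epsilon^{-1}\Phi(Z_0+\epsilon D)=D_{22}+O(\epsilon)$ uniformly on the ball.
So $D^0+\sqrt\epsilon\,I$ is feasible, and the minimum is at most $o(1)$.
Every limit point $D$ of the minimizers has $D_{22}\succeq0$ and hence $\langle a,D\rangle\ge0$.
It follows that $D^\epsilon\to D^0$.
For small $\epsilon$, the norm constraint is therefore inactive, and $Z_\epsilon=Z_0+\epsilon D^\epsilon$ satisfies $\Phi(Z_\epsilon)\ne O$.
In particular, $Z_\epsilon$ has rank at least three.

Put $R_\epsilon=R(Z_\epsilon)$.
The derivative of the semidefinite constraint in the direction $I$ is $R_\epsilon^TR_\epsilon\succ0$, so Robinson's constraint qualification holds.
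The first-order optimality condition~\cite[Section~5.3]{BS} gives $M_\epsilon\succeq0$ with $\Phi(Z_\epsilon)M_\epsilon=O$ such that $X_\epsilon=R_\epsilon M_\epsilon R_\epsilon^T$ satisfies
\begin{equation}\label{eq:kkt}
\tr(X_\epsilon D)=\langle a,D\rangle+\tr\bigl((D^\epsilon-D^0)D\bigr)\qquad(D\in L).
\end{equation}
Then $Z_\epsilon X_\epsilon=O$, so $p(X_\epsilon)\in\cD^{\ge3}(G)$.

Taking $D=I$ in~\eqref{eq:kkt} shows that the PSD matrices $X_\epsilon$ are bounded.
Let $X$ be a limit point as $\epsilon\to0$.
Then $XN=0$, so $p(X)$ and $a$ both vanish on $\cL(N)^\perp$.
They agree on $L$ by~\eqref{eq:kkt}.
Hence $a=p(X)\in\cD^{\ge3}(G)$.
\end{proof}

\section{Stresses of rank two}
\label{sec:two}

In this section, $G$ is an \emph{arbitrary} graph, and we prove Theorem~\ref{thm:rank2}.

\subsection{Reduction to odd triples}

The next lemma rests on the description of $\cO_2(H)$ in~\cite{HMSW,KSW}.
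We include the short argument.

\begin{lemma}\label{lem:cover}
If $X$ has a stress of rank two, then $p(X)\in\bd(G)$ or $p(X)\in Y_\tau$ for some odd triple $\tau$.
\end{lemma}

\begin{proof}
Let $W\in\cO_2(H)$ represent the stress.
Partition $\cO_2(H)$ into finitely many families, according to the support and to the slope, $0$ or $\infty$, on each non-bipartite component of the support.
Each family is irreducible, since a member is given by one slope in $\mathbb P^1$ for each bipartite component and one nonzero scale for each vertex of the support.
Choose a family that is dense in an irreducible component of $\cO_2(H)$ containing $W$.

Suppose first that its support induces a bipartite graph.
Use the original coordinates, and let $J$ be the rotation by a right angle.
On each component $\kappa$ of the support, the vectors are $\lambda_iu_\kappa$ on one color class and $\lambda_iJu_\kappa$ on the other.
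This parametrization is real, so real points are dense in the family.
Lemma~\ref{lem:real} gives $p(X)\in\bd(G)$.

Otherwise, let $S$ and $T$ be the unions of the non-bipartite components of slope $0$ and $\infty$, respectively, and let $P$ be the rest of the support.
Exchanging $x$ and $y$ if necessary, assume $|S|\le|T|$.
If condition~(iii) failed at a vertex $i$, then in every member of the family the vectors at the neighbors of $i$ would be parallel.
Every member would then be a limit of representations with $w_i\ne0$.
This is impossible, as the family contains a nonempty open subset of $\cO_2(H)$.

So $\tau=(S,T,P)$ is an odd triple, and $S\cup P\ne\varnothing$ because $W$ has rank two.
The points given by general parameters are dense in the family.
The matrices annihilating the row space form a vector bundle over the rank-two points of its closure.
Hence $p(X)\in Y_\tau$.
\end{proof}

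\subsection{Degeneracy as a critical point condition}

Fix an odd triple $\tau=(S,T,P)$ with $S\cup P\ne\varnothing$, and write $c=c(P)$.
Consider a parameter with $\eta\ne0$, so that $x$ and $y$ are linearly independent.
Put
\[
\cT=\{(\dot x,\dot y)\in\C^V\oplus\C^V:\dot x\odot y+x\odot\dot y\in\S_G\}.
\]
Let $\cT_0\subseteq\cT$ be the image of the differential of $(x,\theta,\eta)\mapsto(x,y)$.
This differential is injective, so
\[
\dim\cT_0=|S|+|P|+c+|T|.
\]
The parameter is \emph{regular} if $\cT=\cT_0$.
A matrix position $ij$, with $i=j$ allowed, is \emph{free} if $i,j\in S$, or $i,j\in T$, or one of $i,j$ lies outside $S\cup T\cup P$.

\begin{lemma}\label{lem:tangent}
General parameters are regular.
At any parameter with $\eta\ne0$, if $(\dot x,\dot y)\in\cT\setminus\cT_0$, then $\dot x\odot y+x\odot\dot y$ has a nonzero entry in a free position.
\end{lemma}

\begin{proof}
Let $(\dot x,\dot y)\in\cT$.
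On $P$ the slopes $s_i=y_i/x_i$ are finite, and the edges of $H[P]$ give $\dot s_i+\dot s_j=0$.
So the variation of the slopes on $P$ comes from a variation of $\theta$.
Therefore $(\dot x,\dot y)\in\cT_0$ as soon as
\begin{equation}\label{eq:vanish}
\dot x=0\text{ on }T,\qquad \dot y=0\text{ on }S,\qquad \dot x=\dot y=0\text{ outside }S\cup T\cup P.
\end{equation}

At a general parameter, the edges of $H[T]$ give $\dot x_i/\eta_i+\dot x_j/\eta_j=0$.
Every component of $H[T]$ has an odd cycle, so $\dot x=0$ on $T$.
Similarly $\dot y=0$ on $S$.
For a vertex $i$ outside $S\cup T\cup P$, the vector $(\dot x_i,\dot y_i)$ is orthogonal to two vectors of different slopes by~(iii), so it is zero.
This proves the first assertion.

For the second, look at the free positions of $\dot x\odot y+x\odot\dot y$.
The block on $T$ is $\dot x|_T\odot\eta$, and the block on $S$ is $x|_S\odot\dot y|_S$.
The row of a vertex $i$ outside $S\cup T\cup P$ is $\dot x_iy+\dot y_ix$.
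If all these vanish, then~\eqref{eq:vanish} holds.
\end{proof}

For $a\in A_G$, define a function of the parameter by
\[
F_a(x,\theta,\eta)=\tfrac12\langle a,x\odot y\rangle=x^TXy,
\]
where $X$ is any completion of $a$.
This function does not depend on the entries of $a$ in free positions.
By~\eqref{eq:perp}, we have the following equivalence at every regular parameter:
\begin{equation}\label{eq:crit}
a\in\cL(\Span\{x,y\})\iff dF_a=0.
\end{equation}
Also, $\cL(\Span\{x,y\})$ has the same dimension at all regular parameters, since the kernel of $(\dot x,\dot y)\mapsto\dot x\odot y+x\odot\dot y$ is always spanned by $(x,-y)$.

\subsection{Balanced triples}

To show that $Y_\tau$ is a hypersurface, we use the classical Hessian test from projective duality~\cite[Chapter~1]{GKZ}.
The following lemma provides a nondegenerate Hessian.

\begin{lemma}\label{lem:hessian}
Let $\mathcal E$ be a finite-dimensional complex vector space.
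Let $\cU\subseteq\mathcal E\oplus\mathcal E$ be a subspace whose two projections to $\mathcal E$ both have dimension at least $\frac12\dim\cU$.
Then, for a generic symmetric bilinear form $X$ on $\mathcal E$, the quadratic form $q_X(u,v)=X(u,v)$ is nondegenerate on $\cU$.
\end{lemma}

\begin{proof}
Let $\mathcal E_1$ be the first projection of $\cU$ and let $\mathcal E_0=\{v:(0,v)\in\cU\}$.
By assumption, $\dim\mathcal E_0\le\dim\mathcal E_1$.
We first check that, for generic $X$, no nonzero vector of $\mathcal E_0$ is orthogonal to $\mathcal E_1$.
It suffices to give one such $X$, and we may shrink $\mathcal E_1$ to the dimension of $\mathcal E_0$.
Extend a basis $(f_i)$ of $\mathcal E_0\cap\mathcal E_1$ by vectors $(g_i)$ to a basis of $\mathcal E_0$ and by vectors $(h_i)$ to a basis of $\mathcal E_1$.
Then set $X(f_i,f_i)=X(g_i,h_i)=1$ and let all other products be zero.
The same statement holds with the two factors exchanged.

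Choose $X$ with both properties and with $q_X$ of maximal rank on $\cU$.
Let $(u,v)$ be in the radical of $q_X$.
If $u\ne0$ and $v\ne0$, there is a symmetric form $X'$ with $X'(u,v)\ne0$.
Then $q_{X+\epsilon X'}$ has larger rank for small $\epsilon\neq0$, a contradiction.
So we may assume $u=0$.
Then $v\in\mathcal E_0$ is orthogonal to $\mathcal E_1$, and $v=0$.
\end{proof}

\begin{prop}\label{prop:balanced}
If $\tau$ is balanced, then $Y_\tau$ is an irreducible hypersurface not contained in $\bd(G)$.
\end{prop}

\begin{proof}
Since $|S|+|P|-c\ge|T|\ge3$, the graph $H[S\cup P]$ has an edge.
Consequently $x\odot x\notin\S_G$.
Fix a general parameter $\zeta_0$, put $N=\Span\{x,y\}$, and let $\cU$ be the image of $\cT$ in $(\C^V/N)^2$.

We determine the kernel of $\cT\to\cU$.
If $(\dot x,\dot y)\in\cT$ and $\dot x,\dot y\in N$, then $\dot x\in\C x$ because $\dot x$ vanishes on $T$.
Then $\dot y\in\C y$ because $x\odot x\notin\S_G$.
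So the kernel is spanned by $(x,0)$ and $(0,y)$, and
\[
\dim\cU=|S|+|T|+|P|+c-2.
\]

The two projections of $\cT$ are $\C^{S\cup P}$ and $\C^{T\cup P}$, the latter because all $\theta_\kappa$ are nonzero.
The first projection of $\cU$ thus has dimension $|S|+|P|-1$.
This is at least $\frac12\dim\cU$ precisely because $\delta(\tau)\le0$.
The second projection has dimension $|T|+|P|-1$ if $S\ne\varnothing$, and $|T|+|P|-2$ if $S=\varnothing$.
Both values are at least $\frac12\dim\cU$, since $|S|\le|T|$, $c\le|P|$, and $|T|\ge3$.
By Lemma~\ref{lem:hessian}, there is a symmetric matrix $X_0$ with $X_0N=0$ for which $\dot x^TX_0\dot y$ is nondegenerate on $\cU$.
Put $a_0=p(X_0)$.

Fix $i\in S\cup P$ and $j\in T$, and consider the slice through $\zeta_0$ on which $x_i$ and $\eta_j$ are constant.
It is transversal to the orbits of the scalings $(x,y)\mapsto(\lambda x,\mu y)$, and its tangent space at $\zeta_0$ maps isomorphically onto $\cU$.
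Since $X_0x=X_0y=0$, the function $F_{a_0}$ and its differential vanish at $\zeta_0$, and its Hessian on the slice is $2\dot x^TX_0\dot y$.
By the implicit function theorem, for $a$ near $a_0$ the restriction of $F_a$ to the slice has a critical point $\zeta(a)$ near $\zeta_0$, depending holomorphically on $a$.
The critical value $g(a)$ satisfies
\[
g(a_0)=0,\qquad \nabla g(a)=\tfrac12\,x\odot y\ \text{ evaluated at }\zeta(a).
\]

The scalings multiply $F_a$ by $\lambda\mu$.
So if $g(a)=0$, then $dF_a=0$ at $\zeta(a)$ in all directions, and $a\in Y_\tau$ by~\eqref{eq:crit}.
Hence $Y_\tau$ contains the smooth hypersurface germ $\{g=0\}$.
As an irreducible proper subvariety of $A_G$, it is therefore the zero set of an irreducible polynomial $f$.

Along the germ, $\nabla f$ is proportional to $x\odot y$ and is generically nonzero.
We have $(x\odot y)_{jj}=0$ and $(x\odot y)_{ij}=x_i\eta_j\ne0$.
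Thus $\partial f/\partial a_{jj}$ vanishes on $Y_\tau$ and so is zero, whereas $f$ involves $a_{ij}$.
Lemma~\ref{lem:diag} completes the proof.
\end{proof}

\subsection{Unbalanced triples}

\begin{prop}\label{prop:unbalanced}
If $\tau$ is not balanced, then $Y_\tau\subseteq\bd(G)\cup\cD^{\ge3}(G)$.
\end{prop}

\begin{proof}
We may assume $S\cup P\neq\varnothing$.
If $H[S\cup P]$ has no edge, then $xx^T$ is a stress of rank one for every $X$ with $Xx=0$, so $Y_\tau\subseteq\bd(G)$.
Assume from now on that $H[S\cup P]$ has an edge, and suppose for a contradiction that $Y_\tau\not\subseteq\cD^{\ge3}(G)$.

Real general parameters $(x,\theta,\eta)$, together with matrices $X\succeq0$ whose kernel is $\Span\{x,y\}$, give a Zariski dense set of points $p(X)$ in $Y_\tau$.
Choose them so that $a=p(X)\notin\cD^{\ge3}(G)$.

We keep $x$ fixed and look for other critical points $(x,\theta',\eta')$ of $F_a$.
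The function $F_a$ is linear in $(\theta',\eta')$.
So its derivatives with respect to these variables depend only on $x$, and they vanish by~\eqref{eq:crit}.
The remaining $|S|+|P|$ equations $\partial F_a/\partial x_i=0$ are linear and homogeneous in $(\theta',\eta')$.
They satisfy the nontrivial relation
\[
\sum_ix_i\frac{\partial F_a}{\partial x_i}
=\sum_{j\in T}\eta'_j\frac{\partial F_a}{\partial\eta_j}+2\sum_\kappa\theta'_\kappa\frac{\partial F_a}{\partial\theta_\kappa}=0 .
\]
Their real solution space thus has dimension at least
\[
c+|T|-(|S|+|P|-1)=\delta(\tau)+1\ge2.
\]
Choose a real projective line $\Lambda$ of solutions through $t_0=[\theta:\eta]$.
For $t=[\theta':\eta']\in\Lambda$, let $y'$ be given by~\eqref{eq:param} and put $N_t=\Span\{x,y'\}$.

\begin{claim}
We have $\eta'\ne0$ at every point of $\Lambda$.
\end{claim}

\begin{proof}
Suppose $\eta'=0$, so that $y'$ is supported on $P$.
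Differentiating $F_a$ with respect to $x$ in the direction $y'$ and using $Xx=0$, we get $y'^TXy'=0$.
Since $X\succeq0$, it follows that $y'\in\Span\{x,y\}$.
As $y'$ vanishes on $T$, it is a multiple of $x$.
But $x\odot y'\in\S_G$ and $x\odot x\notin\S_G$.
Hence $y'=0$ and $\theta'=0$, which is impossible.
\end{proof}

So $N_t$ is a plane that depends continuously on $t\in\Lambda$.
All but finitely many points of $\Lambda$ are general, and hence regular.
If $t$ is regular, then $a\in\cL(N_t)$ by~\eqref{eq:crit}.
If $t$ is not regular, then by Lemma~\ref{lem:tangent} one of the linear equations of $\cL(N_t)$ involves a free position.

Now perturb the entries of $a$ in the free positions by small generic real numbers.
This does not change $F_a$.
So $a$ stays in $\cL(N_t)$ for all regular $t$, in the relative interior of $\sC(N_{t_0})$, and outside $\cD^{\ge3}(G)$.
After the perturbation, $a\in\cL(N_t)$ if and only if $t$ is regular.

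\begin{claim}\label{claim:clopen}
Let $b\in A_G(\R)\setminus\cD^{\ge3}(G)$, and suppose that $b\in\cL(N_t)$ exactly when $t$ is regular.
Then $\Omega=\{t\in\Lambda:b\in\sC(N_t)\}$ is empty or equal to $\Lambda$.
\end{claim}

\begin{proof}
The PSD completions of $b$ form a compact set, because their diagonal is prescribed.
So $\Omega$ is closed.

Let $t\in\Omega$.
Then $t$ is regular, and so are all nearby points $t'$.
By Lemma~\ref{lem:raise} applied to $x\odot y'$, the point $b$ has a PSD completion with kernel exactly $N_t$.
For $t'$ near $t$, the restriction of $p$ to $\{X':X'N_{t'}=0\}$ has constant rank and contains $b$ in its image.
Hence this completion extends to a continuous family of real completions of $b$ that annihilate $N_{t'}$.
They are positive definite on $N_{t'}^\perp$ for $t'$ close to $t$.
So $\Omega$ is open, and the claim follows since $\Lambda$ is connected.
\end{proof}

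Claim~\ref{claim:clopen} shows that $a\in\sC(N_t)$ for all $t\in\Lambda$.
In particular, every point of $\Lambda$ is regular.
Fix $j\in T$ and choose $t_1\in\Lambda$ at which the linear form $\eta'_j$ vanishes.
Then $e_j$ is orthogonal to $N_{t_1}$, and so
\[
b_\lambda=a+\lambda\,p(e_je_j^T)\in\sC(N_{t_1})\qquad\text{for all }\lambda\ge0.
\]
Since the position $jj$ is free, $b_\lambda\in\cL(N_t)$ for all $t\in\Lambda$.
Since $a\notin\cD^{\ge3}(G)$, only finitely many $b_\lambda$ lie in $\cD^{\ge3}(G)$.
By Claim~\ref{claim:clopen} again, $b_\lambda\in\sC(N_{t_0})$ for arbitrarily large $\lambda$.

However, if $X'\succeq0$ and $X'y=0$, then the triangle inequality for the Gram vectors of $X'$ gives
\[
|y_j|\sqrt{X'_{jj}}\le\sum_{i\ne j}|y_i|\sqrt{X'_{ii}}.
\]
As $y_j=\eta_j\ne0$, this bounds $\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank2}]
The first assertion is Proposition~\ref{prop:balanced}.
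The right-hand side of the formula is Zariski closed and contained in $\cD(G)$.
Conversely, it contains $p(X)$ whenever $X$ has a nonzero stress.
For rank one this follows from Lemma~\ref{lem:real}, and for rank two from Lemma~\ref{lem:cover} and Proposition~\ref{prop:unbalanced}.
For higher rank it holds by definition.
\end{proof}

\section{Stresses of higher rank}
\label{sec:higher}

Call a constructible set \emph{real-dense} if its real points are Zariski dense in it.
This property is preserved by finite unions, by passing to Zariski open subsets, and by images under real polynomial maps.
It is also preserved when we adjoin a vector subject to homogeneous linear equations of constant rank with real polynomial coefficients, since the new set is a vector bundle with real local frames.

\begin{prop}\label{prop:higher}
If $G$ is co-subdivided and $s\ge3$, then $\cO_s(H)$ is real-dense.
\end{prop}

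\begin{proof}
Let $B$ consist of the vertices of degree at least three in $H$, together with one vertex from each component of $H$ that is a cycle.
Then $B$ is independent in $H$, and $H-B$ is a disjoint union of paths.
Only the ends of these paths have neighbors in $B$.
Orient each path, and mark its last two vertices if it has at least two.
We place the vectors in three stages.

First, partition the assignments of vectors to $B$ according to which vectors are zero and which nonzero vectors are parallel.
Each part is the image of a Zariski open subset of an affine space under a real polynomial map, so it is real-dense.

Second, place the unmarked vertices of each path in order.
After each step, split the current parts according to whether the new vector is zero.
A vertex that forms a path by itself has at most two neighbors, both in $B$.
Any other unmarked vertex has at most one previously placed neighbor.
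In both cases the equations on the new vector have constant rank on each part, so all parts remain real-dense.

Third, add the marked pairs one at a time.
Let $z,d$ be such a pair.
Each of $z$ and $d$ has at most one further neighbor, and this neighbor is unmarked.
Let $u$ and $u'$ be the vectors at these neighbors, taken to be zero if the neighbor does not exist.
On each part, each of $u,u'$ is either identically zero or nowhere zero.
The new equations are
\[
u^Tw_z=w_z^Tw_d=w_d^Tu'=0.
\]
The solutions with $w_d\notin\C u$ form a real-dense set: choose $w_d$ first, and then the equations on $w_z$ have constant rank.
By symmetry, so do the solutions with $w_z\notin\C u'$.

In any remaining solution we have $w_z\in\C u'$, so $w_d$ may be replaced by any vector orthogonal to $u'$.
Such vectors form a space of dimension at least $s-1\ge2$.
The solution is therefore a limit of solutions with $w_d\notin\C u$.
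Hence the whole solution set is real-dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Proposition~\ref{prop:higher} and Lemma~\ref{lem:real} give $\cD^{\ge3}(G)\subseteq\bd(G)$.
All assertions now follow from Theorem~\ref{thm:rank2} and the fact that $\bd(G)$ is a hypersurface.
\end{proof}

\section{The complexity of exactness}
\label{sec:hard}

It remains to encode satisfiability in the excess of odd triples.
The term $c(P)$ makes this possible, because it rewards sets $T$ whose removal leaves few components.

\subsection{A family of co-subdivided graphs}

Let $\Gamma$ be a loopless multigraph on a vertex set $B$ with all degrees even, and let $b,b'\in B$ be distinct.
Let $\mu:B\to\mathbb Z$ satisfy $\mu(u)\ge1+\frac12\deg_\Gamma u$ for all $u$.
We construct a simple graph $H$ from $\Gamma$ as follows.
\begin{enumerate}[(1)]
\item Subdivide every edge once.
\item Attach $\mu(u)-1-\frac12\deg_\Gamma u$ leaves to each $u\in B$.
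\item Add a path $b,z,d,b'$ with two new vertices $z,d$.
\end{enumerate}
The complement of $H$ is co-subdivided, and $H-zd$ is bipartite.

Call $U\subseteq B$ \emph{admissible} if $b,b'\in U$ and $\Gamma[U]$ is connected.
For such $U$, let $c_\Gamma(U)$ be the number of components of $\Gamma-U$, and put
\[
\delta(U)=2+c_\Gamma(U)+2\mu(U)-\mu(B),
\qquad\text{where }\mu(U)=\sum_{u\in U}\mu(u).
\]

\begin{lemma}\label{lem:excess}
The graph $H$ has a balanced odd triple if and only if $\delta(U)\le0$ for some admissible $U$.
\end{lemma}

\begin{proof}
Let $U$ be admissible.
Let $T_U$ consist of $z$, $d$, the vertices of $U$, the leaves attached to $U$, and the vertices subdividing edges of $\Gamma[U]$.
Let $P_U$ consist of $B\setminus U$, the leaves attached to $B\setminus U$, and the vertices subdividing edges of $\Gamma-U$.
Then $H[T_U]$ is connected and not bipartite, and $H[P_U]$ is bipartite with $c_\Gamma(U)$ components.
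Every other vertex subdivides an edge between $U$ and $B\setminus U$, so it has one neighbor in each of $T_U$ and $P_U$.
Thus $(\varnothing,T_U,P_U)$ is an odd triple.

If $\Gamma$ has $e$ edges between $U$ and $B\setminus U$, then
\[
|T_U|=2+\mu(U)-e/2,\qquad |P_U|=\mu(B\setminus U)-e/2.
\]
So the excess of this triple is $\delta(U)$.

Conversely, let $\tau=(S,T,P)$ be any odd triple.
Every odd cycle of $H$ contains the path $b,z,d,b'$.
Hence $S=\varnothing$, and $H[T]$ is connected and contains an odd cycle through this path.
Then $H[T]-\{z,d\}$ is connected, so $U=T\cap B$ is admissible.

A vertex all of whose neighbors lie in $T$ belongs to $T$, by conditions~(i) and~(iii).
Therefore $T\supseteq T_U$.
No vertex of $P$ lies in $T$ or has a neighbor in $T$, so $P\subseteq P_U$.
The number $|P|-c(P)$ is the size of a spanning forest of $H[P]$, so it is monotone in $P$.
We conclude that $\delta(\tau)\ge\delta(U)$.
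\end{proof}

\subsection{The reduction}

We use a chain of variable gadgets, as in hardness proofs for non-separating paths; compare~\cite{BK,Mao}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
A balanced odd triple can be verified in polynomial time.
So by Theorem~\ref{thm:char}, exactness of co-subdivided graphs is in coNP.

Consider an instance of 3-SAT with $m\ge1$ variables and $k$ clauses.
The multigraph $\Gamma$ has junction vertices $v_0,\dots,v_m$, one vertex for each of the $2m$ literals, one vertex for each clause, and a hub $h$.
Join both literals of the $i$th variable to $v_{i-1}$, $v_i$, and $h$.
Join each clause to its literals.
Then double every edge, and put $b=v_0$ and $b'=v_m$.

Let $q\ge3$ be one more than the maximum degree of $\Gamma$, and let $Q=(2m+1)q$.
Set $\mu=q$ on the literals and on $v_1,\dots,v_m$.
Set $\mu=Q$ on the hub and the clauses, and set
\[
\mu(v_0)=(k+1)Q-mq-3\ge q.
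\]
The resulting graph $H$ can be constructed in polynomial time.
We have $\mu(B)=2\mu(v_0)+4mq+3$, and hence
\[
\delta(U)=c_\Gamma(U)-1+2\bigl(\mu(U)-\mu(v_0)-2mq\bigr).
\]

Let $U$ be admissible.
If $U$ contains the hub or a clause, then $\mu(U)\ge\mu(v_0)+Q$, so $\delta(U)\ge2q-1>0$.
Otherwise, by connectivity, $U$ contains all junctions and at least one literal of each variable.
If it contains both literals of some variable, then again $\delta(U)\ge2q-1>0$.

The remaining admissible sets correspond to truth assignments, with $U$ consisting of the junctions and the \emph{false} literals.
For these sets, $\delta(U)=c_\Gamma(U)-1$.
In $\Gamma-U$, the hub, the true literals, and the satisfied clauses form one component, and each violated clause is isolated.
So $\delta(U)$ is the number of violated clauses.

By Lemma~\ref{lem:excess}, $H$ has a balanced odd triple if and only if the instance is satisfiable.
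By Theorem~\ref{thm:char}, the complement of $H$ is exact if and only if the instance is unsatisfiable.
\end{proof}

\section{Random graphs}
\label{sec:random}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Put $t=\lceil\frac32\log_2n\rceil$.
Call an ordered pair $(S,T)$ of disjoint $t$-subsets of $V$ \emph{complete} if all $t^2$ pairs between $S$ and $T$ are edges of $G$.
The number $\xi$ of complete pairs has expectation
\[
\mathbb E\xi=\binom nt\binom{n-t}t2^{-t^2}=2^{(3/4-o(1))(\log_2n)^2}.
\]

We apply the second moment method.
If the vertex sets of two pairs share $r\le2t$ vertices, then the two pairs prescribe at most $r^2/4\le rt/2$ common edges.
A uniformly random pair shares $r$ vertices with a fixed pair with probability at most $\binom{2t}{r}(2t/n)^r\le(4t^2/n)^r$.
Since $2^{t/2}=O(n^{3/4})$, we get
\[
\frac{\mathbb E\xi^2}{(\mathbb E\xi)^2}\le1+\sum_{r\ge1}\Bigl(\frac{4t^2\,2^{t/2}}n\Bigr)^r=1+o(1).
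\]
Thus $\xi=(1+o(1))\mathbb E\xi$ with probability tending to one.

Condition on a given pair $(S,T)$ being complete.
The probability that some other vertex has no $H$-neighbor in $S$, or none in $T$, is at most $2n2^{-t}=o(1)$.
The graphs $H[S]$ and $H[T]$ are uniformly random graphs on $t$ vertices, so they are connected and non-bipartite with probability $1-o(1)$.
By Markov's inequality, with probability tending to one, $(S,T,\varnothing)$ is an odd triple for all but $o(\mathbb E\xi)$ complete pairs.

These triples have excess zero.
By Theorem~\ref{thm:rank2} and~\eqref{eq:det}, each gives a component $\{\det a[S,T]=0\}$ of $\cD(G)$ that is not contained in $\bd(G)$.
Distinct unordered pairs $\{S,T\}$ give distinct components.
\end{proof}

\begin{remark}\label{rem:open}
For general graphs we have not determined $\cD^{\ge3}(G)$.
Two questions therefore remain.
The first is whether non-exactness always has a certificate that can be checked in polynomial time, as it does for co-subdivided graphs; Theorem~\ref{thm:hard} does not exclude this.
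The second is whether $\cD(G)$ is always a hypersurface.
By Theorem~\ref{thm:rank2}, a component of larger codimension would have to lie in $\cD^{\ge3}(G)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHMR}
J.~Agler, J.~W.~Helton, S.~McCullough and L.~Rodman,
``Positive semidefinite matrices with a given sparsity pattern,''
\textit{Linear Algebra and its Applications} \textbf{107} (1988), 101--149.

\bibitem{BK}
A.~Bern\'ath and Z.~Kir\'aly,
``On the tractability of some natural packing, covering and partitioning problems,''
arXiv:1407.4999, 2014.

\bibitem{BR}
E.~D.~Bolker and B.~Roth,
``When is a bipartite graph a rigid framework?''
\textit{Pacific Journal of Mathematics} \textbf{90} (1980), 27--44.

\bibitem{BS}
J.~F.~Bonnans and A.~Shapiro,
\textit{Perturbation Analysis of Optimization Problems},
Springer, New York, 2000.

\bibitem{CW}
A.~Conca and V.~Welker,
``Lov\'asz--Saks--Schrijver ideals and coordinate sections of determinantal varieties,''
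\textit{Algebra \& Number Theory} \textbf{13} (2019), 455--484.

\bibitem{GKZ}
I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky,
\textit{Discriminants, Resultants, and Multidimensional Determinants},
Birkh\"auser, Boston, 1994.

\bibitem{HMSW}
J.~Herzog, A.~Macchia, S.~Saeedi Madani and V.~Welker,
``On the ideal of orthogonal representations of a graph in $\R^2$,''
\textit{Advances in Applied Mathematics} \textbf{71} (2015), 146--173.

\bibitem{JM}
C.~R.~Johnson and T.~A.~McKee,
``Structural conditions for cycle completable graphs,''
\textit{Discrete Mathematics} \textbf{159} (1996), 155--160.

\bibitem{KSW}
T.~Kahle, C.~Sarmiento and T.~Windisch,
``Parity binomial edge ideals,''
\textit{Journal of Algebraic Combinatorics} \textbf{44} (2016), 99--117.

\bibitem{LMT}
M.~Laurent, F.~M.~Mascarin and S.~Telen,
``The algebraic boundary of graph elliptopes,''
arXiv:2605.02484, 2026.

\bibitem{Lovasz}
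L.~Lov\'asz,
``On the Shannon capacity of a graph,''
\textit{IEEE Transactions on Information Theory} \textbf{25} (1979), 1--7.

\bibitem{LSS}
L.~Lov\'asz, M.~Saks and A.~Schrijver,
``Orthogonal representations and connectivity of graphs,''
\textit{Linear Algebra and its Applications} \textbf{114/115} (1989), 439--454.

\bibitem{Mao}
X.~Mao,
``Shortest non-separating st-path on chordal graphs,''
arXiv:2101.03519, 2021.

\bibitem{ST}
Y.~Sekiguchi and S.~Tanigawa,
``Matrix completion discriminants,''
arXiv:2610.21341, 2026.

\bibitem{Sinn}
R.~Sinn,
``Algebraic boundaries of convex semi-algebraic sets,''
\textit{Research in the Mathematical Sciences} \textbf{2} (2015), Article~3.

\bibitem{SU}
B.~Sturmfels and C.~Uhler,
``Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry,''
\textit{Annals of the Institute of Statistical Mathematics} \textbf{62} (2010), 603--638.

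\end{thebibliography}

\end{document}
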